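\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\let\le\leqslant
\let\ge\geqslant

\title{Optimal Erd\H{o}s-Hajnal bounds for pivot-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We prove that an $n$-vertex graph excluding an $h$-vertex pivot-minor, where $n\ge 4^h$, contains $h$ sets of at least $2^{-O(h)}n$ vertices that are pairwise complete or pairwise anticomplete. Consequently, it has a clique or an independent set of size $n^{\Omega(\log h/h)}$. Both bounds are optimal up to the implied constants, even for graphs excluding a path as a vertex-minor.
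\end{abstract}

\section{Introduction}

Two disjoint vertex sets of a graph are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none are. In either case they form a \emph{pure pair}. A class of graphs has the \emph{strong Erd\H{o}s-Hajnal property} if, for some $\epsilon>0$, each member with $n>1$ vertices has a pure pair of sets of size at least $\epsilon n$. In a hereditary class this forces cliques or independent sets of polynomial size, which Erd\H{o}s and Hajnal~\cite{EH} conjectured to exist in every proper hereditary class.

Chudnovsky and Oum~\cite{CO} established the strong Erd\H{o}s-Hajnal property for graphs excluding a vertex-minor. Kim and Oum~\cite{KO} conjectured it for graphs excluding a pivot-minor $H$, and settled the case of cycles. Davies~\cite{D} then proved the full conjecture. If $H$ has $h$ vertices, then the constant in his proof is doubly exponentially small in $h^2$ already in the sparse case. We determine the correct dependence on $h$, and find $h$ sets rather than two.

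\begin{theorem}\label{main}
There is an absolute constant $K$ with the following property. Let $H$ be a graph with $h\ge2$ vertices, and let $G$ be a graph with $n>1$ vertices and no pivot-minor isomorphic to $H$. Then $G$ has a pure pair of sets of size at least $2^{-Kh}n$. Moreover, if $n\ge4^h$, then $G$ has $h$ sets of size at least $2^{-Kh}n$ that are pairwise complete or pairwise anticomplete.
\end{theorem}

We write $\alpha(G)$ and $\omega(G)$ for the independence and clique numbers, and take logarithms in base two. The factor $\log h$ below comes from having $h$ sets.

\begin{corollary}\label{cor}
There is an absolute constant $c>0$ such that, if $G$ excludes a graph with $h\ge2$ vertices as a pivot-minor, then $\max\{\alpha(G),\omega(G)\}\ge|V(G)|^{c\log h/h}$.
\end{corollary}

Pivot-minors are vertex-minors, so both results also apply to graphs excluding a vertex-minor. Even there, only the constants $K$ and $c$ can be improved.

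\begin{theorem}\label{tight}
Let $h$ be sufficiently large. Among the graphs excluding the $h$-vertex path as a vertex-minor, there are
\begin{itemize}
\item arbitrarily large graphs $G$ in which every pure pair has a set of size at most $2^{2-h/4}|V(G)|$, and
\item a graph $G$ with $1<\max\{\alpha(G),\omega(G)\}\le|V(G)|^{9\log h/h}$.
\end{itemize}
\end{theorem}

A singly exponential bound for pure pairs was known for graphs of bounded rank-width~\cite{CO}, but we know of none for a general excluded vertex-minor or pivot-minor. For graphs of VC-dimension at most $d$, Nguyen, Scott, and Seymour~\cite{NSS} proved the Erd\H{o}s-Hajnal conjecture, and Sun, Wang, and Zeng~\cite{SWZ} recently obtained the exponent $(Cd)^{-d}$. These results do not cover our setting, since the bipartite graphs are closed under pivot-minors and have unbounded VC-dimension.

As in~\cite{D}, we pass to a sparse or dense induced subgraph and look for a subdivision in it or in its complement. For the first step we replace R\"odl's theorem~\cite{R} by an algebraic argument, combining random pivots with the polynomial Freiman-Ruzsa theorem of Gowers, Green, Manners, and Tao~\cite{GGMT}. For the second step we develop the methods of Chudnovsky, Scott, Seymour, and Spirkl~\cite{CSSS} and Davies~\cite{D} so that they lose only a polynomial factor and produce many anticomplete sets.

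Section~\ref{sec:pivot} contains the facts we need about pivot-minors and the proof of Theorem~\ref{tight}. Section~\ref{sec:coh} states the two steps and deduces Theorem~\ref{main} and Corollary~\ref{cor}. The remaining sections prove the two steps.

\section{Pivot-minors and elimination}\label{sec:pivot}

For a vertex set $X$, let $N[X]$ consist of $X$ and all vertices with a neighbour in $X$. To \emph{pivot} an edge $uv$, we switch the adjacency of every pair lying in two different sets among $N(u)\setminus N[v]$, $N(v)\setminus N[u]$, and $N(u)\cap N(v)$, and exchange the names of $u$ and $v$. The \emph{pivot-minors} of a graph are the graphs obtained from it by pivots and vertex deletions, up to isomorphism. For \emph{vertex-minors}, pivots are replaced by local complementations, which complement the subgraph induced on a neighbourhood.

All matrices are over $\F$. We identify a graph $G$ with its adjacency matrix, with entries $G(u,v)$ and submatrices $G[X,Y]$ and $G[X]=G[X,X]$. Let $M$ be a symmetric matrix indexed by $V$, with columns $M_v$. A set $S\subseteq V$, possibly empty, is \emph{nonsingular} if $M[S]$ is. \emph{Eliminating} $S$ gives the Schur complement
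\[
M/S=M+M[V,S]\,M[S]^{-1}M[S,V].
\]
We keep the index set $V$, so the rows of $M/S$ indexed by $S$ are zero. For $T$ disjoint from $S$ we have $\rank M[S\cup T]=|S|+\rank (M/S)[T]$, and $(M/S)/T=M/(S\cup T)$ if $T$ is nonsingular in $M/S$. Hence every elimination is a sequence of steps of the following two kinds:
\begin{align}
M/\{v\}&=M+M_vM_v^{\top} &&\text{if }M(v,v)=1,\label{one}\\
M/\{u,v\}&=M+M_uM_v^{\top}+M_vM_u^{\top} &&\text{if }M(u,u)=M(v,v)=0,\ M(u,v)=1.\label{two}
\end{align}
In a graph only~\eqref{two} occurs, and away from $u,v$ it agrees with pivoting $uv$. Thus $G/S$ is a graph, and $(G/S)-S$ is a pivot-minor of $G$. Also, if $\rank G[X]\ge2k$, then $X$ has a nonsingular subset of size $2k$.

\begin{lemma}\label{cubic}
Every $h$-vertex graph $H$ is a pivot-minor of a subcubic graph with at most $3h^2$ vertices.
\end{lemma}

\begin{proof}
Let $V(H)=\{1,\dots,h\}$. Take disjoint paths $v_{i,0}\cdots v_{i,2h}$ for $1\le i\le h$, and add the edge $v_{i,2j}v_{j,2i}$ for each $ij\in E(H)$. Eliminating the last two vertices of a path transfers the outside neighbours of its last vertex to its new last vertex. Repeating this until every path is a single vertex gives $H$.
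\end{proof}

A \emph{fuzzy odd path} is obtained from a path $v_0\cdots v_t$, with $t\ge3$ odd, by adding some chords $v_{i-1}v_{i+1}$ between internal vertices, so that every skipped vertex $v_i$ still has degree two. This notion and the next lemma are from~\cite{D}, except that we allow several chords.

\begin{lemma}\label{fuzzy}
If $G$ is obtained from $J$ by replacing every edge with a fuzzy odd path, then $J$ is a pivot-minor of $G$.
\end{lemma}

\begin{proof}
The determinant of a graph is the parity of its number of perfect matchings. Let $S$ be the interior of the fuzzy odd path replacing $uv$. A matching that uses a chord misses the skipped vertex, so $G[S]$ and $G[S\cup\{u,v\}]$ each have exactly one perfect matching. Both sets are therefore nonsingular, and eliminating $S$ creates the edge $uv$. Nothing else changes outside $S$, so we may do this for every edge.
\end{proof}

A \emph{decorated subdivision} of $J$ is obtained by replacing every edge with a path of length at least three, attaching a leaf to each vertex of $J$ and to each of two consecutive internal vertices of every such path, and adding one isolated vertex. In the complement this last vertex is adjacent to all others, and we exploit it as in~\cite{D}.

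\begin{lemma}\label{decorated}
The complement of a decorated subdivision of $J$ contains $J$ as a pivot-minor.
\end{lemma}

\begin{proof}
For a symmetric matrix $M$ with diagonal vector $d$, let $\widehat M$ be the graph $M+dd^\top$ with one new vertex $w$ whose column is $d$. Deleting an index of $M$ deletes a vertex of $\widehat M$, and step~\eqref{two} in $M$ is the same step in $\widehat M$. Step~\eqref{one} gives a matrix with diagonal $d'=d+M_v$, and
\[
M/\{v\}+d'd'^\top=(M+dd^\top)+dd'^\top+d'd^\top.
\]
As $d'$ is the column of $v$ in $M+dd^\top$, this step is realised in $\widehat M$ by pivoting $wv$ and deleting $v$. Now let $M$ be the identity plus the adjacency matrix of the decorated subdivision without its isolated vertex. Then $\widehat M$ is the given complement, so it suffices to obtain $J$ from $M$ by eliminations and deletions.

Eliminating a leaf switches the diagonal entry of its neighbour, whereas deleting it does not. So we may prescribe the diagonal entry of any vertex with a leaf. The interior of a subdividing path has a tridiagonal matrix. If its diagonal is $d_1,\dots,d_t$, then its determinant is the top left entry of $T(d_1)\cdots T(d_t)$, where $T(y)=\left(\begin{smallmatrix}y&1\\1&0\end{smallmatrix}\right)$. Each $T(y)$ is invertible, and the four products $T(y)T(z)$ span all $2\times2$ matrices. So we can use the two leaves to make the interior nonsingular. The top right entry of its inverse is then $1$, so eliminating it joins the two ends and otherwise affects only their diagonal entries. Do this for every path, and use the remaining leaves to make the diagonal zero.
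\end{proof}

We finish this section with the extremal examples.

\begin{proof}[Proof of Theorem~\ref{tight}]
Let $k=\lfloor h/4\rfloor-1$, and fix a nondegenerate alternating form on $\F^{2k}$. A list of $n$ vectors defines a graph $G$ whose adjacency is given by the form, and $\rank G\le2k$. The rank of a cut $G[X,V(G)\setminus X]$ is invariant under local complementation (see~\cite{O}) and does not increase under vertex deletion. The $h$-vertex path has a cut of rank $\lfloor h/2\rfloor>2k$, so it is not a vertex-minor of $G$.

First list every vector equally often. The vectors of a pure pair lie in cosets of two orthogonal subspaces, one of which has dimension at most $k$. So one of the two sets has size at most $2^{-k}n$.

Next list $n=\lfloor2^{k/2}\rfloor$ independent uniformly random vectors. By the rank bound, $\omega(G)\le2k+1$. An independent set spans a subspace of dimension at most $k$. The probability that some such subspace contains $5k$ terms of the list is at most $2^{2k^2}(n2^{-k})^{5k}<1$. So some list gives $\max\{\alpha(G),\omega(G)\}\le5k\le n^{9\log h/h}$.
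\end{proof}

\section{Coherence}\label{sec:coh}

Here we reduce Theorem~\ref{main} to two statements. The first is a version of R\"odl's theorem for pivot-minors. The general bound of Fox and Sudakov~\cite{FS} would give it with $2^{-O(h\log^2h)}$ in place of $2^{-O(h)}$.

\begin{theorem}\label{rodl}
For every integer $a\ge1$ there exists $K'$ such that the following holds for all sufficiently large $h$. If an $n$-vertex graph $G$ excludes an $h$-vertex graph as a pivot-minor, then there is a set $X$ of at least $2^{-K'h}n$ vertices such that $G[X]$ or its complement has maximum degree at most $h^{-a}|X|$.
\end{theorem}

The \emph{mass} of $X\subseteq V(G)$ is $\mu(X)=|X|/|V(G)|$. We call $G$ \emph{$(\epsilon,m)$-coherent} if
\begin{itemize}
\item $\mu(N[v])<\epsilon$ for every vertex $v$, and
\item there are no $m$ pairwise anticomplete sets of mass at least $\epsilon$.
\end{itemize}
The case $m=2$ is essentially the $\epsilon$-coherence of~\cite{CSSS,D}. (In those papers a second parameter denotes a radius instead.)

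\begin{theorem}\label{coherent}
There is an integer $a$ such that the following holds for all sufficiently large $m$. If $G$ is $(m^{-a},m)$-coherent, then $G$ and its complement each contain every subcubic graph with at most $m$ vertices as a pivot-minor.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} assuming Theorems~\ref{rodl} and~\ref{coherent}]
Take $a$ from Theorem~\ref{coherent}, and take $K'$ from Theorem~\ref{rodl} applied with $3a+1$. Suppose first that $h$ is at least a sufficiently large constant $h_0$ and that $n\ge2^{(K'+1)h}$. Let $m=3h^2$ and $\epsilon=m^{-a}$. We obtain a set $X$ with $|X|\ge2^{-K'h}n\ge2^h$ such that in $G[X]$ or its complement, say $G^*$, every closed neighbourhood has fewer than $\epsilon|X|$ vertices. By Lemma~\ref{cubic} and Theorem~\ref{coherent}, $G^*$ is not $(\epsilon,m)$-coherent. So it has $m\ge h$ pairwise anticomplete sets of size at least $\epsilon|X|\ge2^{-(K'+1)h}n$.

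If $h<h_0$, we add vertices to $H$ until it has $h_0$. Thus, for a suitable $K\ge2$, the required $h$ sets exist whenever $n\ge2^{Kh}$. For smaller $n$, single vertices are large enough. Any two form a pure pair, and Ramsey's theorem supplies $h$ of them when $n\ge4^h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\gamma=c'\log h/h$, where $c'=\min\{1/K,1/4\}$. We use the usual induction to show that $G$ has an induced cograph with at least $n^\gamma$ vertices, where $n=|V(G)|$. Cographs are perfect, so the corollary follows with $c=c'/2$.

If $1<n<4^h$, then $G$ has a clique or independent set of size at least $\max\{2,\frac12\log n\}$. This suffices, since $n^\gamma\le2$ if $\log n\le2\sqrt h$, and $n^\gamma\le\sqrt h$ in any case. If $n\ge4^h$, apply induction to the $h$ sets from Theorem~\ref{main}. The resulting cographs together induce a cograph with at least $h(2^{-Kh}n)^\gamma\ge n^\gamma$ vertices.
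\end{proof}

We prove Theorem~\ref{rodl} in Section~\ref{sec:rodl}, and Theorem~\ref{coherent} in Sections~\ref{sec:frames} and~\ref{sec:link}.

\section{Finding a sparse or dense subgraph}\label{sec:rodl}

Throughout this section, $k=3000h$. Call $G$ \emph{poor} if there is no nonsingular $S$ such that $G/S$ contains every $(h+1)$-vertex graph as an induced subgraph. Being poor is preserved by eliminations and by taking induced subgraphs. If $G$ excludes an $h$-vertex pivot-minor $H$, then $G$ is poor. Indeed, an induced copy in $G/S$ of $H$ with an added universal vertex has no isolated vertex, and so avoids $S$.

The \emph{trace} of a vertex $v$ on a set $X$ is the vector $(G(v,x))_{x\in X}\in\F^X$. We first show that in a poor graph, a nonsingular set cannot have nearly all possible traces. The proof compares two random eliminations. A second moment argument of a related kind was used for random graphs in~\cite{AFFMP}.

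\begin{lemma}\label{traces}
Let $G$ be poor and let $X$ be a nonsingular set of size $2k$. Then there are fewer than $2^{2k-k/100}$ different traces on $X$.
\end{lemma}

\begin{proof}
Suppose not, and let $\Lambda=2^{k/100}$. Write $\ell(w)$ for the trace of $w$ on $X$, and choose a set $W$ of at least $2^{2k}/\Lambda$ vertices with distinct traces. For $M\colon W\times W\to\F$, let
\[
\beta(M)=\E_{w,w',z,z'\in W}(-1)^{M(w,z)+M(w,z')+M(w',z)+M(w',z')}.
\]
We regard a symmetric $X\times X$ matrix $g$ as the function $\ell(w)^\top g\ell(z)$. Let $\phi(\xi)=\E_{z\in W}(-1)^{\xi^\top\ell(z)}$. Parseval's identity gives $\sum_\xi\phi(\xi)^2\le\Lambda$, and $g(\ell(w)+\ell(w'))$ takes each value with probability at most $\Lambda2^{-\rank g}$. Therefore
\begin{equation}\label{bias}
\beta(g)=\E_{w,w'}\,\phi\big(g(\ell(w)+\ell(w'))\big)^2\le\Lambda^22^{-\rank g}.
\end{equation}

A graph of rank at least $2j$ has at least $2^j$ nonsingular sets. This follows by induction: for an edge $uv$, count separately the sets avoiding $u$ and those containing both $u$ and $v$. Let $S,S'$ be independent uniformly random nonsingular subsets of $X$. Since $\sum_{i\le k/10}\binom{2k}{i}\le2^{0.6k}$, the probability that $|S\triangle S'|\le k/10$ is at most $2^{-0.4k}$.

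Let $f_S$ be $G[S]^{-1}$ padded with zeros to an $X\times X$ matrix, so that $G/S=G+f_S$ on $W\times W$. The rows of $f_S+f_{S'}$ indexed by $S\setminus S'$ are independent, as are those indexed by $S'\setminus S$. Hence its rank is at least $|S\triangle S'|/2$. By Cauchy-Schwarz and~\eqref{bias},
\[
\big(\E_S\,\beta(G/S)\big)^2\le\E_{S,S'}\,\beta(f_S+f_{S'})\le2^{-0.4k}+2^{k/50-k/20}\le2^{-72h}.
\]
Fix $G'=G/S$ with $\beta(G')\le2^{-36h}$. Two more applications of Cauchy-Schwarz give
\[
\Big|\sum_{w\in P,\,z\in Q}(-1)^{G'(w,z)}\Big|\le2^{-9h}|W|^2\qquad\text{for all }P,Q\subseteq W.
\]
So if $|Q|\ge4^{-h}|W|$, then all but at most $2^{2-7h}|W|$ vertices of $W$ are adjacent in $G'$ to between a quarter and three quarters of $Q$.

We can now embed any $(h+1)$-vertex graph in $G'[W]$ greedily. Each vertex not yet embedded has a set of candidates, initially $W$. We embed the next vertex at an unused candidate that splits every other candidate set as above, and keep the appropriate part of each. The candidate sets retain at least $4^{-h}|W|>h2^{2-7h}|W|+h$ vertices, so a choice is always available. Thus $G$ is not poor, a contradiction.
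\end{proof}

If $X$ has small rank, we can try to raise it by eliminating edges. Since this must fail, we find two large sets with small rank between them.

\begin{lemma}\label{flat}
Let $G$ be poor, and let $X,W\subseteq V(G)$ with $|X|\ge2400k$ and $W\ne\emptyset$. Suppose that no trace on $X$ is shared by more than $2^{h-|X|}|W|$ vertices of $W$. Then there are disjoint $W_1,W_2\subseteq W$ of size at least $2^{-601}|W|$ with $\rank G[W_1,W_2]\le2k$.
\end{lemma}

\begin{proof}
Eliminating $S$ changes each row by a combination of the rows indexed by $S$. So for every nonsingular $S$ and every $Y\subseteq X$,
\begin{equation}\label{spread}
\text{at most $2^{h+|S|-|Y|}|W|$ vertices of $W$ share a trace on $Y$ in $G/S$.}
\end{equation}
Choose disjoint $X_1,\dots,X_{300}\subseteq X$ of size $8k$. By Lemma~\ref{traces} and~\eqref{spread}, each $G[X_i]$ has rank less than $2k$.

Start with $G'=G$. Let $\pi_i(w)$ be the trace of $w$ on $X_i$ in $G'$, taken modulo the column space of $G'[X_i]$. Call a pair $u,v\in W$ \emph{useful} if $\pi_i(u)$ and $\pi_i(v)$ are distinct and nonzero for all $i$. While $G'$ has a useful edge, eliminate it. By~\eqref{two}, this adds to each $G'[X_i]$ a symmetric matrix of rank two whose column space meets the old one trivially. So each of these ranks rises by two.

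Suppose that $k$ steps are possible. Then each $X_i$ has a subset $Y_i$ of size $2k$ that is nonsingular in $G'$. By~\eqref{spread} there are at least $2^{600k-3k}$ traces on $\bigcup Y_i$ in $G'$, and hence at least $2^{2k-k/100}$ on some $Y_i$. This contradicts Lemma~\ref{traces}.

So we reach $G'=G/S$ with $|S|<2k$, with no useful edge, and with $\rank G'[X_i]<4k$ for all $i$. By~\eqref{spread}, each $\pi_i$ takes each value on at most $2^{-k}|W|$ vertices of $W$. Hence at least half of the ordered pairs in $W$ are useful. For each $i$, colour the nonzero values of $\pi_i$ with $1$ or $2$, independently and uniformly at random. Let $W_j$ consist of the vertices of $W$ all of whose $300$ values have colour $j$. A useful pair lies in $W_1\times W_2$ with probability $2^{-600}$, so some colouring gives $|W_1||W_2|\ge2^{-601}|W|^2$. Every pair in $W_1\times W_2$ is useful, so $G'[W_1,W_2]=0$ and $\rank G[W_1,W_2]\le|S|$.
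\end{proof}

To find such sets $X$ and $W$, we use the following theorem. It is the Balog-Szemer\'edi-Gowers theorem~\cite{G} followed by the polynomial Freiman-Ruzsa theorem~\cite{GGMT}. The latter says that a nonempty $A\subseteq\F^d$ with $|A+A|\le D|A|$ is covered by $2D^{12}$ cosets of a subspace of size at most $|A|$.

\begin{theorem}[\cite{G,GGMT}]\label{pfr}
There is an absolute constant $b$ with the following property. Let $D\ge2$, and let $F\subseteq\F^d$ be a nonempty set with at least $|F|^3/D$ ordered quadruples of sum zero. Then some coset of a subspace $U$ with $|U|\le|F|$ contains at least $D^{-b}|F|$ elements of $F$.
\end{theorem}

We need a weighted form. For $\nu\colon\F^d\to[0,1]$, write $\|\nu\|^2=\sum_x\nu(x)^2$ and $(\nu*\nu)(x)=\sum_y\nu(y)\nu(x+y)$. Let $c_0=37b+13$.

\begin{lemma}\label{weighted}
Let $0<\delta\le1/2$, and suppose that $\sum_x\nu(x)\le1$, $Z=\|\nu\|^2>0$, and $\|\nu*\nu\|^2\ge\delta Z$. Then there are a subspace $U$ with $|U|\ge\delta^{c_0}/Z$ and a subset $F'$ of one of its cosets, such that $\sum_{x\in F'}\nu(x)\ge\delta^{c_0}$ and $\nu\le\delta^{-c_0}/|U|$ on $F'$.
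\end{lemma}

\begin{proof}
Let $F=\{x:\delta^5Z\le\nu(x)\le\delta^{-5}Z\}$, so $|F|\le\delta^{-5}/Z$. The quantity $\|\nu*\nu\|^2$ is the sum of $\nu(x_1)\cdots\nu(x_4)$ over the quadruples of sum zero. The terms with $\nu(x_1)<\delta^5Z$ contribute at most $\delta^5Z$. So do those with $\nu(x_1)>\delta^{-5}Z$, because such $x_1$ have total weight at most $\delta^5$, and $\nu*\nu\le Z$ pointwise. Thus quadruples in $F$ contribute at least $(\delta-8\delta^5)Z\ge\delta^2Z$, and their number is at least $\delta^{22}Z^{-3}\ge\delta^{37}|F|^3$. In particular, $|F|\ge\delta^8/Z$. Theorem~\ref{pfr} gives a subspace $U$ and a set $F'\subseteq F$ in one of its cosets with $\delta^{37b+8}/Z\le|F'|\le|U|\le\delta^{-5}/Z$. These have the required properties.
\end{proof}

Let $p_t(G)$ be the probability that $z$ and $z'$ have the same trace on $\{x_1,\dots,x_t\}$, where all $t+2$ vertices are independent and uniformly random. Let $c_1=52c_0+601$. In the next proof we remove the $x_i$ one at a time, mostly by elimination. The probability of equal traces is small at the start and large at the end, and it is likely to grow only when Lemma~\ref{weighted} applies.

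\begin{lemma}\label{process}
Let $G$ be a poor $n$-vertex graph, and let $t\ge2$ satisfy $t^{c_1}\le2^h$ and $p_t(G)\le2^{-10^7h}$. Then there are disjoint sets $W_1,W_2$ of size at least $t^{-c_1}n$ with $\rank G[W_1,W_2]\le2t+2k$.
\end{lemma}

\begin{proof}
Let $p=p_t(G)$ and $\delta=t^{-26}$. Choose $x_1,\dots,x_t$ independently and uniformly, and let $T_j=\{x_{j+1},\dots,x_t\}$. Start with $G_0=G$ and $V_0=V(G)$. At step $j$, let $N_j$ be the set of neighbours of $x_j$ in $G_{j-1}$ that lie in $V_{j-1}$.
\begin{itemize}
\item If $|N_j|<t^{-5}n$, let $G_j=G_{j-1}$ and $V_j=V_{j-1}\setminus N_j$.
\item Otherwise choose $y_j\in N_j$ uniformly, and let $G_j=G_{j-1}/\{x_j,y_j\}$ and $V_j=V_{j-1}$.
\end{itemize}
Let $Z_jn^2$ count the ordered pairs in $V_j$ with equal traces on $T_j$ in $G_j$. Then $\E Z_0=p$, while $Z_t=(|V_t|/n)^2\ge(1-t^{-4})^2>6p$.

Fix $j$, and condition on $G_{j-1}$, $V_{j-1}$, and $T_j$. The vertex $x_j$ is still uniformly random. Let $\ell(v)$ be the trace of $v$ on $T_j$ in $G_{j-1}$, let $\nu(\xi)=|\{v\in V_{j-1}:\ell(v)=\xi\}|/n$, and let $Z=\|\nu\|^2$. Adjacency to $x_j$ splits each trace class in at most two, so $Z\le2Z_{j-1}$. We claim that for some $j$ and some outcome,
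\begin{equation}\label{energy}
Z\le12p\qquad\text{and}\qquad\|\nu*\nu\|^2>\delta Z.
\end{equation}

Suppose not. Call step $j$ \emph{bad} if $Z\le12p$, $x_j\in V_{j-1}$, and $Z_j>(1+1/t)Z_{j-1}$. A step of the first kind has $Z_j\le Z_{j-1}$, since no vertex of $V_j$ is adjacent to $x_j$. Consider a step of the second kind, with $x=x_j$ and $y=y_j$. The new trace of $z$ is $\ell(z)+G_{j-1}(z,x)\ell(y)+G_{j-1}(z,y)\ell(x)$. So a pair $z,z'$ counted by $Z_j$ is either counted by $Z_{j-1}$, or has $\ell(z)+\ell(z')\in\{\ell(x),\ell(y),\ell(x)+\ell(y)\}$. Hence $Z_j\le Z_{j-1}+D(x,y)$, where
\[
D(x,y)=(\nu*\nu)(\ell(x))+(\nu*\nu)(\ell(y))+(\nu*\nu)(\ell(x)+\ell(y)).
\]
If $Z\le12p$, then by Cauchy-Schwarz and our supposition,
\[
n^{-2}\sum_{x,y\in V_{j-1}}D(x,y)\le2\|\nu\|\,\|\nu*\nu\|+\|\nu*\nu\|^2\le3t^{-13}Z.
\]
A bad step needs $D(x,y)>Z/(2t)$, and each pair $(x,y)$ is chosen with probability at most $t^5/n^2$. So step $j$ is bad with probability at most $6t^{-7}$. The probability that some step is bad, or that some $x_j\notin V_{j-1}$, or that $Z_0>2p$, is therefore at most $6t^{-6}+t^{-3}+1/2<1$. When none of these happens, induction gives $Z_j\le2p(1+1/t)^j\le6p$ for all $j$. This contradicts $Z_t>6p$ and proves the claim.

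Apply Lemma~\ref{weighted} to an outcome satisfying~\eqref{energy}, and let $W=\{v\in V_{j-1}:\ell(v)\in F'\}$. Then $|W|\ge\delta^{c_0}n$. Choose $X\subseteq T_j$ so that projection from $U$ to $\F^X$ is a bijection. We have $2^{|X|}=|U|\ge\delta^{c_0}/(12p)\ge2^{2400k}$. The elements of $F'$ have distinct projections, so the number of vertices of $W$ sharing a trace on $X$ in $G_{j-1}$ is at most
\[
\delta^{-c_0}2^{-|X|}n\le\delta^{-2c_0}2^{-|X|}|W|\le2^{h-|X|}|W|.
\]
Now apply Lemma~\ref{flat} to $G_{j-1}$, which differs from $G$ by a matrix of rank at most $2t$.
\end{proof}

By applying Lemma~\ref{process} repeatedly, and halving the rank each time, we obtain a pair that is nearly pure. Let $K_0=2\cdot10^9$ and $K_1=K_0+2$.

\begin{lemma}\label{nearly}
Let $a\ge1$ be an integer, let $h$ be sufficiently large in terms of $a$, and let $G$ be a poor $n$-vertex graph. Then there are $\sigma\in\F$ and sets $P,R$, not necessarily disjoint, with $|P|\ge2^{-K_1h}n$ and $|R|\ge2^{-\sqrt h}n$, such that each $v\in P$ has $G(v,y)\ne\sigma$ for at most $h^{-a}|R|$ vertices $y\in R$.
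\end{lemma}

\begin{proof}
Suppose not. Every trace is constant on at least half of its coordinates, so
\begin{equation}\label{few}
\text{if $|R|\ge2^{1-\sqrt h}n$, then fewer than $2^{-K_1h}n$ vertices share a trace on $R$.}
\end{equation}
For the same reason, fewer than $2^{-K_1h}n$ rows of $G$ are within Hamming distance $h^{-a}n/2$ of any given row. So for $t=h^{a+2}$ we have $p_t(G)\le2^{-K_1h}+e^{-h^2/2}\le2^{-10^7h}$.

Call disjoint sets $W_1,W_2$ a \emph{$(\gamma,r)$-pair} if both have size at least $\gamma n$ and $\rank G[W_1,W_2]\le r$. With $r_0=3h^{a+2}$, Lemma~\ref{process} gives an $(r_0^{-c_1},r_0)$-pair. We claim that a $(\gamma,r)$-pair, with $\gamma\ge2^{2-\sqrt h}$ and with $r$ an integer in $[K_0h,r_0]$, yields a $(\gamma r_0^{-c_1},\lfloor r/2\rfloor)$-pair.

We may assume that $|W_1|=|W_2|$. Sample $16r$ vertices from $W=W_1\cup W_2$ independently and uniformly. Let $R_2$ be the set of vertices of $W_2$ whose columns in $G[W_1,W_2]$ are spanned by the sampled columns, and define $R_1$ symmetrically. As long as $|R_2|<|W_2|/2$, the next sample enlarges the span with probability at least $1/4$. The span can grow at most $r$ times. So by Chernoff's bound, $|R_2|<|W_2|/2$ at the end with probability at most $e^{-9r/8}\le2^{-r}$, and likewise for $R_1$. For a vertex of $W_1$, the trace on the sample determines the trace on $R_2$, and symmetrically for $W_2$. Hence~\eqref{few} gives
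\[
p_{16r}(G[W])\le2^{1-r}+2^{1-K_1h}n/|W|\le2^{-128\cdot10^7h}.
\]
Now $p_s(G[W])$ is the $s$th moment of the proportion of coordinates on which two random rows of $G[W]$ agree. For $s=\lceil r/8\rceil$, Jensen's inequality therefore gives $p_s(G[W])^{128}\le p_{16r}(G[W])$. Apply Lemma~\ref{process} to $G[W]$ and $s$. Since $2s+2k\le r/2$, the claim follows.

For large $h$ we have $r_0^{-c_1(1+\log r_0)}\ge2^{2-\sqrt h}$. So at most $\log r_0$ applications of the claim give a $(2^{2-\sqrt h},K_0h)$-pair $W_1,W_2$. At least $2^{-K_0h}|W_1|\ge2^{-K_1h}n$ vertices of $W_1$ then share a trace on $W_2$, contrary to~\eqref{few}.
\end{proof}

Since $R$ is much larger than $P$, we can afford to apply Lemma~\ref{nearly} about $\sqrt h$ times in succession. We combine this with a two-parameter induction in the manner of~\cite{EH,FS}.

\begin{proof}[Proof of Theorem~\ref{rodl}]
Let $\eta=h^{-a-1}$, $q=\lfloor\sqrt h\rfloor$, and $\Lambda=2^{(K_1+4)h}$. For a probability distribution $\pi$ on $V(G)$, let $e_\sigma(\pi)$ be the probability that two independent samples $x,y$ satisfy $x\ne y$ and $G(x,y)\ne\sigma$. We claim that for all integers $i_0,i_1\ge0$, every poor $n$-vertex graph has a distribution $\pi$ with $\max\pi\le\Lambda^{i_0+i_1}/n$ and $e_\sigma(\pi)\le q^{-i_\sigma}+2\eta$ for some $\sigma$.

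If $i_0i_1=0$, take the uniform distribution. Otherwise we use induction on $i_0+i_1$. Let $V_1=V(G)$. For $s=1,\dots,2q$ in turn, apply Lemma~\ref{nearly} with $a+1$ to $G[V_s]$, obtaining $\sigma_s,P_s,R_s$. Apply induction to $G[P_s]$, with $i_{\sigma_s}$ reduced by one, obtaining $\pi_s$. Let $V_{s+1}$ be the set of $y\in R_s$ with $\pi_s(\{v:G(v,y)\ne\sigma_s\})\le2\eta$. By Markov's inequality, $|V_{s+1}|\ge|R_s|/2$. Hence $|V_s|\ge2^{-4h}n$ and $|P_s|\ge n/\Lambda$ throughout, so $\max\pi_s\le\Lambda^{i_0+i_1}/n$.

If no $\pi_s$ satisfies the claim, then $e_{\sigma_s}(\pi_s)\le q^{1-i_{\sigma_s}}+2\eta$ for every $s$. Choose $q$ indices with the same value $\sigma_s=\sigma$, and let $\pi$ be the average of their distributions. Since $\pi_{s'}$ is supported on $V_{s+1}$ for $s'>s$,
\[
e_\sigma(\pi)\le\tfrac1q(q^{1-i_\sigma}+2\eta)+(1-\tfrac1q)2\eta=q^{-i_\sigma}+2\eta.
\]
This proves the claim.

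Take $i_0=i_1=2a+3$, so that $e_\sigma(\pi)\le3\eta$, and let $N=n/\Lambda^{4a+6}$. We find a suitable set of size at least $N/8$. If $N<8$, a single vertex will do. Otherwise put each vertex $v$ in a set $Y$ independently with probability $N\pi(v)$. By the inequalities of Chebyshev and Markov, with positive probability $|Y|\ge N/2$ and at most $12\eta N^2$ ordered pairs of distinct $x,y\in Y$ have $G(x,y)\ne\sigma$. Delete each $x$ for which there are more than $96\eta|Y|$ such $y$. The remaining set $X$ has size at least $|Y|/2$, and $G[X]$ or its complement has maximum degree at most $192\eta|X|\le h^{-a}|X|$.
\end{proof}

\section{Frames}\label{sec:frames}

We turn to Theorem~\ref{coherent}. The proofs in~\cite{CSSS,D} start from one large caterpillar. To keep the bounds polynomial, we instead find many pieces of constant size.

A set $X$ \emph{covers} a disjoint set $Y$ if each vertex of $Y$ has a neighbour in $X$. The connectivity and radius of $X$ are those of $G[X]$. A \emph{$(\theta,L)$-frame} in $G$ consists of an induced subgraph $F$ that is a disjoint union of $L$ four-vertex paths, called \emph{cores}, together with eight \emph{arms} for each core, of \emph{types} $1,\dots,8$. The internal vertices of a core are its first and second \emph{hubs}. An arm $i$ is a pair of sets $(A_i,B_i)$ with a hub $x_i$ of its core, namely the first hub for types $1,\dots,4$ and the second otherwise. We require that
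\begin{itemize}
\item[(F1)] $V(F)$ and the sets $A_i,B_i$ are pairwise disjoint, and $A_i\cup\{x_i\}$ is connected and covers $B_i$,
\item[(F2)] $A_i\cup B_i$ is anticomplete to $V(F)\setminus\{x_i\}$, and to $A_j$ for every $j\ne i$,
\item[(F3)] $\mu(N[A_i])\le\theta$ and $\mu(N[B_i])\ge L\theta$, and
\item[(F4)] $\mu(N[B_i\cap N(b)])\le\theta$ whenever $b\in B_j$ and $j\ne i$.
\end{itemize}
The set $A_i$ may be empty. Our aim in this section is the following.

\begin{lemma}\label{frame}
Let $L$ be sufficiently large, let $\epsilon=L^{-7000}$, and let $G$ be $(\epsilon,L)$-coherent. Then some induced subgraph $G'$ has a $(\theta,L)$-frame, with mass measured in $G'$, where $\theta|V(G')|\ge\epsilon|V(G)|$.
\end{lemma}

We need two preliminary lemmas.

\begin{lemma}\label{component}
In an $(\epsilon,L)$-coherent graph, every set $Z$ with $\mu(Z)\ge2L\epsilon$ has a connected subset of mass at least $\mu(Z)/(2L)$.
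\end{lemma}

\begin{proof}
Otherwise we could greedily form $L$ disjoint unions of components of $G[Z]$, each of mass between $\mu(Z)/(2L)$ and $\mu(Z)/L$. These would be pairwise anticomplete.
\end{proof}

The next proof adapts the merging argument of Liebenau, Pilipczuk, Seymour, and Spirkl~\cite{LPSS}, in the form given in~\cite[5.2]{CSSS}. Under our weaker hypothesis a merge may fail, but it does so fewer than $L$ times.

\begin{lemma}\label{star}
Let $L>2^{10}$, $0<\epsilon\le\tau L^{-34}$, and $r\in\mathbb N\cup\{\infty\}$. Let $G$ be $(\epsilon,L)$-coherent, and suppose that every set of mass at least $\tau L^{-31}$ has a connected subset of radius at most $r$ and mass at least $\epsilon$. Let $Y_1,\dots,Y_{L^2}$ be disjoint sets of mass at least $\tau$. Then there are an edge $xx'$ and ten pairwise anticomplete sets such that
\begin{itemize}
\item $x$, $x'$, and the ten sets lie in twelve different sets $Y_i$,
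\item each of the ten sets $X$ is connected, has radius at most $r$, and has $\mu(N[X])\ge\tau L^{-34}$, and
\item five of them contain a neighbour of $x$ and none of $x'$, and the other five contain a neighbour of $x'$ and none of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{bud} of \emph{level} $d$ consists of a nonempty set, its \emph{head}, and $d$ further sets as in the second bullet. If $d\le5$, then all $d$ sets cover the head. If $d\ge6$, then one of them, the \emph{neck}, covers the head, five others cover the neck, and the remaining $d-6$ cover the head. We maintain a collection of buds whose sets all lie in different $Y_i$. Any two of these sets will be anticomplete, unless both are heads or one is required to cover the other. A bud of level $11$ proves the lemma, by taking $x$ in its head and a neighbour $x'$ in its neck.

Start with the sets $Y_i$ as buds of level $0$, and let $\lambda=L^{-3}$. While there are at least two buds and none has level $11$, we do the following. Choose as the \emph{source} a bud of level $5$ if there is one, and a bud of minimum level otherwise. Choose a connected subset $P$ of its head with radius at most $r$ and mass at least $\epsilon$, and order $P$ by distance from a centre of $G[P]$.

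If $N[P]$ contains less than a $\lambda$-fraction of every other head, then discard the source and remove $N[P]$ from the other heads. Call this a \emph{failure}. Otherwise let $X$ be the shortest initial segment of $P$ such that $N[X]$ contains at least a $\lambda$-fraction of the head $T$ of some other bud, the \emph{target}. Replace $T$ by $T\cap N[X]$, and remove $N[X]$ from the heads of all buds other than the source and target. Then replace the source and target by one bud with head $T\cap N[X]$, as follows.
\begin{itemize}
\item If the source has level $5$ and the target has level at most $5$, use $X$ as a neck, covered by the five sets of the source. The new level is $6$.
\item Otherwise the level of the target is not $5$ and is at least that of the source. Add $X$ to the target as a set covering its head, which raises its level by one.
\end{itemize}
The required anticompleteness is preserved.

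We check inductively that, until a bud of level $11$ appears, all heads have mass at least $\tau L^{-31}$. This ensures that $P$ exists and that $\mu(N[X])\ge\tau L^{-34}$. Since $\epsilon\le\lambda\tau L^{-31}$, the minimality of $X$ shows that a surviving head other than the target loses at most a $2\lambda$-fraction in a step. Each head has been the target at most ten times, so its mass is at least $\tau\lambda^{10}(1-2\lambda)^{L^2}\ge\tau L^{-31}$.

The sets $P$ from the failures are pairwise anticomplete, so there are fewer than $L$ failures. Give a bud of level $d$ weight $2^d$. A failure loses weight at most $2^{10}$, and the other steps lose none. So the total weight is always at least $L^2-(L-1)2^{10}>2^{10}$. Each step removes a bud, and the process cannot end with a single bud of level at most $10$. So it reaches level $11$.
\end{proof}

In applications, we choose a neighbour of $x$ in one of its five sets, and a neighbour of $x'$ in one of its five sets. This gives a core with first hub $x$ and second hub $x'$. We call the remaining eight sets its \emph{branches}. Each branch has a neighbour of one hub, and is anticomplete to the rest of the core.

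Following~\cite{CSSS}, we distinguish two cases according to the mass of small balls. The ladder and the use of different distances in the second case also come from that paper.

\begin{proof}[Proof of Lemma~\ref{frame}]
Let $n=|V(G)|$.

\medskip\noindent\emph{Case 1: every set of mass at least $L^{-34}$ has a connected subset of radius at most $100$ and mass at least $\epsilon$.}

We choose $2L$ cores in turn, each outside a set $U$ which is initially empty. While $\mu(U)\le1/2$, there are $L^2$ disjoint sets of mass at least $L^{-3}$ outside $U$. Lemma~\ref{star} then gives a core and eight branches outside $U$. For a branch $X$ with hub $x$, order $X\cup\{x\}$ by distance from $x$ in $G[X\cup\{x\}]$. These distances are at most $201$. Keep the shortest initial segment $D$ with $\mu(N[D])\ge L^{-37}$, so that $\mu(N[D])\le2L^{-37}$. Add to $U$ the closed neighbourhoods of the core and of its eight sets $D$. This adds mass at most $20L^{-37}$, so all $2L$ cores can be chosen.

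For each $D$, let $D_j$ consist of its vertices at distance at most $j$ in $G[D]$ from its hub. Let $\theta_s=\epsilon(2L)^s$ for $0\le s\le3216$. Then $\mu(N[D_0])<\theta_0$ and $\mu(N[D_{201}])\ge\theta_{3216}$. Each core gives $8\cdot201=1608$ numbers $\mu(N[D_j])$ with $1\le j\le201$. By averaging, there is an $s<3216$ such that $L$ of the cores have none of their numbers in the open interval $(\theta_s,\theta_{s+1})$.

For each $D$ belonging to one of these cores, choose $j$ with $\mu(N[D_{j-1}])\le\theta_s$ and $\mu(N[D_j])\ge2L\theta_s$, and take the arm $(D_{j-1}\setminus D_0,\,D_j\setminus D_{j-1})$. Different arms are anticomplete, so we obtain a $(\theta_s,L)$-frame in $G$.

\medskip\noindent\emph{Case 2: there is a set $Z$ of mass at least $L^{-34}$ such that every ball of radius $100$ in $G[Z]$ has fewer than $\epsilon n$ vertices.}

Start with $G[Z]$. Whenever the current graph has a set $P$ with $|P|\ge\epsilon n$ and $|N[P]|\le|Z|/(2L)$, delete $N[P]$. These sets $P$ are pairwise anticomplete, so there are fewer than $L$ of them, and the final graph $G'$ has at least $|Z|/2$ vertices. From now on, all masses, neighbourhoods, and distances are taken in $G'$. Let $\epsilon'=\epsilon n/|V(G')|\le L^{-100}$. Then $G'$ is $(\epsilon',L)$-coherent, its balls of radius $100$ have mass less than $\epsilon'$, and
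\begin{equation}\label{expand}
\mu(P)\ge\epsilon'\quad\text{implies}\quad\mu(N[P])>1/(2L).
\end{equation}

We construct sets $A'_i,B'_i$ for $1\le i\le L^3$. Write $Q_i=\bigcup_{j\le i}N[A'_j]$ and $U_i=Q_i\cup\bigcup_{j\le i}N[B'_j]$. We maintain $\mu(Q_i)\le3i\epsilon'$ and $\mu(U_i)\le2iL^{-5}$. By Lemma~\ref{component}, there is a connected set of mass at least $1/(4L)$ outside $U_{i-1}$. Grow a connected subset $A'_i$ of it, one vertex at a time, until $N[A'_i]\setminus Q_{i-1}$ has mass between $2\epsilon'$ and $3\epsilon'$. Then $\mu(A'_i)<\epsilon'$ by~\eqref{expand}, so $N[A'_i]\setminus(A'_i\cup Q_{i-1})$ has mass at least $\epsilon'$. By~\eqref{expand} again, this set has a minimal subset $B'_i$ with $\mu(N[B'_i]\setminus U_{i-1})\ge L^{-5}$. Both bounds are maintained.

Let $C_i=N[B'_i]\setminus(U_{i-1}\cup Q_{L^3})$. The sets $A'_i,B'_i,C_i$ are pairwise disjoint, and
\begin{itemize}
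\item $A'_i$ covers $B'_i$, $B'_i$ covers $C_i$, and $\mu(C_i)\ge L^{-5}-3L^3\epsilon'$,
\item $A'_i$ is anticomplete to every $C_j$, and to $A'_j\cup B'_j$ for $j\ne i$, and
\item $B'_i$ is anticomplete to $C_j$ for $j>i$.
\end{itemize}
Divide the sets $C_i$ into $L$ groups of size $L^2$. For each group in turn, remove from its sets the vertices within distance $100$ of an earlier first hub. Then apply Lemma~\ref{star} with $\tau=L^{-6}$ and $r=\infty$, as Lemma~\ref{component} permits. We obtain a core with first hub $x$ and branches $X_j\subseteq C_{i_j}$, where $i_1<\dots<i_8$.

Since $\mu(N[X_j])\ge L^{-40}$, the branch $X_j$ has a vertex at distance at least $100$ from $x$. Follow a path from the hub of $X_j$ through $X_j$ towards such a vertex, and stop at the first vertex $u_j$ at distance $5j$ from $x$. Let $R_j\subseteq X_j$ be the vertex set of this path without the hub, and let $b_j\in B'_{i_j}$ be a neighbour of $u_j$. The distance from $x$ to $b_j$ is between $5j-1$ and $5j+1$. So $b_j$ has no neighbour in the core, or in $R_l\cup\{b_l\}$ for $l<j$. By the third bullet it has none in $R_l$ for $l>j$.

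The core and the sets $R_j\cup\{b_j\}$ lie within distance $41$ of $x$, so they are anticomplete to their counterparts in other groups. Once all groups have been treated, let $O$ be the set of vertices within distance $42$ of a first hub, and take the arms
\[
\big(R_j\cup\{b_j\}\cup A'_{i_j},\ B'_{i_j}\setminus O\big).
\]
These satisfy (F1) and (F2). Let $\theta=4L^3\epsilon'$. The closed neighbourhood of the first set has mass at most $3L^3\epsilon'+\epsilon'\le\theta$, and that of the second has mass at least $L^{-5}-L\epsilon'\ge L\theta$. This gives (F3). Finally, (F4) holds because balls of radius two have mass less than $\epsilon'$.
\end{proof}

\section{Linking the arms}\label{sec:link}

It remains to join the arms of a frame in the pattern of a given subcubic graph. Coherence does not let us join two prescribed arms, but we shall see that among any $m$ arms some two can be joined. This is enough, by dependent random choice (see~\cite{DRC}). We control parity as in~\cite[Section~4]{D}.

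\begin{proof}[Proof of Theorem~\ref{coherent}]
Let $L=m^{23}$ and $a=23\cdot7000$, and let $J$ be a subcubic graph with at most $m$ vertices. By Lemma~\ref{frame}, after passing to an induced subgraph we may assume that $G$ is $(\theta,m)$-coherent and has a $(\theta,L)$-frame.

For $b\in B_i$, let $P_b$ be a shortest path from $x_i$ to $b$ with interior in $A_i$. Shrink each $B_i$ so that these paths all have the same parity, keeping $\mu(N[B_i])\ge L\theta/2$. Then keep only $m^{14}$ cores and their arms, chosen so that this parity depends only on the type of the arm. Let $Q=N[V(F)\cup\bigcup_iA_i]$. This set contains every $B_i$, and $\mu(Q)\le12m^{14}\theta$.

Order the arms, and consider the pairs $(t,i)$ in lexicographic order, where $i$ is an arm and $1\le t\le5m^3$. We call $t$ a \emph{round}. For each pair choose $B_{t,i}\subseteq B_i$ minimal such that
\[
C_{t,i}=N[B_{t,i}]\setminus\Big(Q\cup\bigcup_{(t',i')<(t,i)}C_{t',i'}\Big)
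\]
has mass at least $m^4\theta$. By minimality its mass is at most $(m^4+1)\theta$. So the excluded set always has mass at most $m^{22}\theta$, and the choice is possible. The set $B_{t,i}$ covers $C_{t,i}$ and is anticomplete to every later $C_{t',i'}$.

Say that arms $i,j$ are \emph{joined in round $t$} if no set of mass at most $m^2\theta$ meets every edge between $C_{t,i}$ and $C_{t,j}$. Among any $m$ arms, two are joined in round $t$. Otherwise, deleting a set of mass at most $\binom m2m^2\theta$ would leave $m$ pairwise anticomplete sets of mass at least $\theta$. Call two arms \emph{linkable} if they are joined in at least $5m$ rounds. By the pigeonhole principle, among any $m$ arms two are linkable. For each type $s$, let $\Gamma_s$ be the graph on the cores in which two cores are adjacent if their arms of type $s$ are linkable. Then $\alpha(\Gamma_s)<m$.

Consider a set of $N\ge m^5$ cores. By Tur\'an's theorem it induces a subgraph of $\Gamma_s$ with average degree at least $N/(2m)$. In this subgraph, the common neighbourhood of two independent random vertices has expected size at least $N/(4m^2)$. The expected number of its pairs with fewer than $5m$ common neighbours is at most $\binom N2(5m/N)^2\le13m^2$. Deleting a core from each such pair, we find at least $N/m^3$ cores, any two of which have at least $5m$ common neighbours in $\Gamma_s$. Apply this for $s=1,2,3,4$ in turn, starting from all $m^{14}$ cores. We obtain distinct cores $g_v$ for $v\in V(J)$, any two of which have at least $5m$ common neighbours in each of $\Gamma_1,\dots,\Gamma_4$.

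By Vizing's theorem, $J$ has a proper edge-colouring with colours $1,\dots,4$. Consider each edge $uv$ in turn, and let $s$ be its colour. To find $J$ in $G$, choose $s'\in\{1,\dots,4\}\setminus\{s\}$. To find $J$ in the complement, let $s'=5$. At most $4m$ cores are used in total, so $g_u$ and $g_v$ have at least $m$ unused common neighbours in $\Gamma_s$. Two of these, $g$ and $g'$, are adjacent in $\Gamma_{s'}$. Pair the arms of type $s$ of $g_u$ and $g$, the arms of type $s'$ of $g$ and $g'$, and the arms of type $s$ of $g'$ and $g_v$. Altogether we obtain at most $5m$ disjoint pairs of linkable arms. Assign to each pair a different round in which it is joined.

We treat the pairs in decreasing order of round. For a pair $i<j$ with round $t$, we choose a path $bcc'b'$ with $b\in B_{t,i}$, $c\in C_{t,i}$, $c'\in C_{t,j}$, and $b'\in B_{t,j}$, as follows. Let $Y$ be the set of at most $20m$ vertices chosen for previous pairs, and let $Y'$ consist of the at most $10m$ of them that lie in arms. By (F4), the set
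\[
N[Y]\cup\bigcup_{y\in Y'}N[(B_i\cup B_j)\cap N(y)]
\]
has mass at most $40m\theta\le m^2\theta$. Choose an edge $cc'$ between $C_{t,i}$ and $C_{t,j}$ avoiding it, and choose any neighbours $b\in B_{t,i}$ of $c$ and $b'\in B_{t,j}$ of $c'$. Then $c,c'$ have no neighbour in $Y$, and $b,b'$ have none in $Y'$. They also have none in $Y\setminus Y'$, since those vertices belong to later rounds.

Joining $P_b$ and $P_{b'}$ through $cc'$ gives a path from $x_i$ to $x_j$. Its length is odd, because the two arms have the same type. Since $c,c'\notin Q$ and $B_{t,i}$ is anticomplete to $C_{t,j}$, (F2) shows that its only possible chords are $bb'$ and $cb'$. If $bb'$ is an edge, omit $c$ and $c'$. In all cases we obtain an induced fuzzy odd path, which we call a \emph{link}. The interiors of different links are anticomplete, and the interior of a link has no neighbour in $F$ other than its two ends.

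With the first choice of $s'$, all links end at first hubs. Together with the first hubs of the cores $g_v$, they induce a graph obtained from $J$ by replacing every edge with three consecutive links, and hence with a fuzzy odd path. By Lemma~\ref{fuzzy}, $J$ is a pivot-minor of $G$.

With $s'=5$, delete $c'$ from each link that has the chord $cb'$, so that every link is an induced path. Each edge $uv$ of $J$ is now represented by an induced path between the first hubs of $g_u$ and $g_v$, passing through both hubs of $g$ and both hubs of $g'$. The ends of the cores provide leaves at the first hub of each $g_v$ and at both hubs of each $g$. Any vertex of an unused core provides an isolated vertex. So $G$ contains a decorated subdivision of $J$ as an induced subgraph. By Lemma~\ref{decorated}, $J$ is a pivot-minor of the complement of $G$.
\end{proof}

Theorems~\ref{rodl} and~\ref{coherent} are now proved, and with them Theorem~\ref{main} and Corollary~\ref{cor}.

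\begin{thebibliography}{99}
\bibitem{AFFMP} R. Ascoli, B. Frederickson, S. Frederickson, C. McFarland, and L. Post, \emph{Almost all graphs are vertex-minor universal}, arXiv:2602.09049 (2026).
\bibitem{CO} M. Chudnovsky and S. Oum, \emph{Vertex-minors and the Erd\H{o}s-Hajnal conjecture}, Discrete Math. \textbf{341} (2018), 3498--3499.
\bibitem{CSSS} M. Chudnovsky, A. Scott, P. Seymour, and S. Spirkl, \emph{Pure pairs. II. Excluding all subdivisions of a graph}, Combinatorica \textbf{41} (2021), 379--405.
\bibitem{D} J. Davies, \emph{Pivot-minors and the Erd\H{o}s-Hajnal conjecture}, arXiv preprint (May 2023).
\bibitem{EH} P. Erd\H{o}s and A. Hajnal, \emph{Ramsey-type theorems}, Discrete Appl. Math. \textbf{25} (1989), 37--52.
\bibitem{FS} J. Fox and B. Sudakov, \emph{Induced Ramsey-type theorems}, Adv. Math. \textbf{219} (2008), 1771--1800.
\bibitem{DRC} J. Fox and B. Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011), 68--99.
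\bibitem{G} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. \textbf{8} (1998), 529--551.
\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025), 515--549.
\bibitem{KO} J. Kim and S. Oum, \emph{The Erd\H{o}s-Hajnal property for graphs with no fixed cycle as a pivot-minor}, Electron. J. Combin. \textbf{28} (2021); arXiv:2003.12960.
\bibitem{LPSS} A. Liebenau, M. Pilipczuk, P. Seymour, and S. Spirkl, \emph{Caterpillars in Erd\H{o}s-Hajnal}, J. Combin. Theory Ser. B \textbf{136} (2019), 33--43.
\bibitem{NSS} T. Nguyen, A. Scott, and P. Seymour, \emph{Induced subgraph density. VI. Bounded VC-dimension}, arXiv:2312.15572.
\bibitem{O} S. Oum, \emph{Rank-width and vertex-minors}, J. Combin. Theory Ser. B \textbf{95} (2005), 79--100.
\bibitem{R} V. R\"odl, \emph{On universality of graphs with uniformly distributed edges}, Discrete Math. \textbf{59} (1986), 125--134.
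\bibitem{SWZ} S. Sun, Y. Wang, and J. Zeng, \emph{A single-exponential Erd\H{o}s-Hajnal bound for graphs of bounded VC-dimension}, arXiv:2607.09049 (2026).
\end{thebibliography}

\end{document}
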